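\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\bB}{\mathbb B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\title{A short proof that strict comparison implies selflessness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A short proof is given of Robert's theorem that strict comparison implies
selflessness for infinite-dimensional, simple, unital C*-algebras with a unique
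trace. A second semicircular element replaces the excision argument, and one
explicit isometry replaces the Toeplitz--Pimsner algebras over cones.
\end{abstract}

\maketitle

\section{Introduction}

Let $\rho$ be a GNS-faithful state on a unital C*-algebra $A$. Following Robert
\cite{selfless}, one calls $(A,\rho)$ selfless when, for some free ultrafilter
$\cU$, the diagonal embedding of $A$ extends to a state-preserving
$*$-homomorphism
$$
(A,\rho)*(C,\kappa)\to (A^{\cU},\rho^{\cU})
$$
on the reduced free product with a C*-probability space $(C,\kappa)$, $C\neq\C$.
The property came to prominence in \cite{amrutametal}, where it gave strict
comparison for $C_r^*(\mathbb F_2)$. Ozawa \cite{ozawa} then showed how to derive
it from an isometry $T$ that satisfies $T^*aT=\rho(a)1$ and whose real part lies
in an ultrapower of $A$. See \cite{klisse-pagliero} for related criteria and
\cite{path} for an account of the subject.

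In the tracial case, selflessness forces infinite dimensionality, simplicity,
uniqueness of the trace, and strict comparison \cite{selfless}. The converse is
the main result of \cite{robert}.

\begin{theorem}[Robert]\label{mainthm}
Suppose that the C*-algebra $A$ is unital, simple and infinite-dimensional, that
$\tau$ is its only tracial state, and that $A$ has strict comparison with respect
to $\tau$. Then $(A,\tau)$ is selfless.
\end{theorem}

As Robert points out, the case of a UHF algebra already yields, without random
matrices, the theorem of Haagerup and Thorbj{\o}rnsen \cite{HT} that
$C_r^*(\mathbb F_2)$ is MF. This note gives a simpler proof of
Theorem~\ref{mainthm}, which treats separable and nonseparable algebras at once.

\subsection{Structure of the proof}
Part I produces, in an ultrapower $Q$ of $A$, elements $x_1,x_2$ with the moments
of two semicirculars free from $A$, and a positive contraction $h$ of trace one
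commuting with them. On the range of $h$ we have $x_j=\ell_j+\ell_j^*$, for
creation operators $\ell_j$ acting on a larger Hilbert space. In Part II, strict
comparison gives $1-h^2=v^*v$ with $v\in hcQ$, where $c\in A_+$ is any nonzero
element of small rank. Part III compares
$$
y=hx_1+x_2v+v^*x_2\in Q\qquad\text{with}\qquad T+T^*,\quad T=\ell_1h+\ell_2v.
$$
Apart from a term accounting for the enlargement of the Hilbert space, the whole
argument is this: $T^*aT=\tau(a)(h^2+v^*v)=\tau(a)1$, while the difference
$y-(T+T^*)=\ell_2^*v+v^*\ell_2$ is small in norm because $c$ has small rank.

The overall plan is Robert's. It is his idea to start from Popa's theorem, to cut
the semicircular down by a commuting element (a device of Kirchberg
\cite{kirchberg}), and to repair the loss by a term $r+r^*$ obtained from
comparison. Our $T$ is modelled on his isometry $W$, and the use of such
isometries goes back to \cite[Theorem~13]{ozawa}. The smallness of annihilation
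operators on elements of small rank is a familiar estimate. Gould and Robert
\cite[Section~3]{gould-robert} use it in the opposite direction, to deduce
comparison from selflessness.

What is new is the choice $r=x_2v$. In \cite{robert}, $r$ has to excise the trace
on a cone over the free product, and the resulting relations are then analysed in
two Toeplitz--Pimsner algebras over cone algebras. Here nothing is required of
$v$ beyond $v^*v$ and the location of its range, since the relations come from
$\ell_2$. As a result we need neither those two algebras nor the embedding
between them. We also dispense with excision of states, Dykema's theorem on
simplicity and uniqueness of trace for free products, Kirchberg's
$\epsilon$-test, and the passage through elementary submodels and direct limits.
Beyond textbook facts, we rely only on the theorems of Pimsner and Popa stated in
the next section, both of which are also used in \cite{robert}.

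\subsection{Use of artificial intelligence}
The argument and the text of this note were produced by an AI system, starting
from \cite{robert}.

\section{Preliminaries}

From now on $A$ and $\tau$ are as in Theorem~\ref{mainthm}. Then $\tau$ is
faithful and $M=\pi_\tau(A)''\supseteq A$ is a $\mathrm{II}_1$ factor. For
$a\in A_+$ put $d_\tau(a)=\lim_n\tau(a^{1/n})$. We use strict comparison only in
the following form: if $a,b\in A_+$ and $d_\tau(a)<d_\tau(b)$, then $a$ is a norm
limit of elements $z^*bz$ with $z\in A$. A \emph{polynomial} will mean a
noncommutative polynomial in self-adjoint variables with coefficients in $A$,
where the coefficients do not commute with the variables.

\subsection{Creation operators}
Let $A$ act on the leftmost tensor factor of the Fock space
$$
\bigoplus_{n\geq0}L^2(A,\tau)\otimes\big(\C^2\otimes L^2(A,\tau)\big)^{\otimes n},
$$
and define $\ell_j\xi=\hat 1\otimes \varepsilon_j\otimes\xi$, where
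$\varepsilon_1,\varepsilon_2$ is the standard basis of $\C^2$. Then
\begin{equation}\label{toeplitz}
\ell_i^*a\ell_j=\delta_{ij}\tau(a)1,\qquad a\in A.
\end{equation}
Set $s_j=\ell_j+\ell_j^*$ and
$$
\cT=C^*(A,\ell_1,\ell_2),\qquad \cS=C^*(A,s_1,s_2),\qquad \cS_\tau=C^*(A,s_1).
$$
The vector $\hat 1$ defines a faithful trace on $\cS$, again denoted by $\tau$.
With respect to it, $s_1,s_2$ are standard semicircular elements and
$A,C^*(s_1),C^*(s_2)$ are free; see \cite{shlyakhtenko} and
\cite[Sections~4.6--4.8]{brown-ozawa}. In particular, $\cS_\tau$ is the reduced
free product of $(A,\tau)$ with $C([-2,2])$, the latter carrying the semicircle
law. The universal property of the Toeplitz algebra of the correspondence
$L^2(A,\tau)\otimes A$ gives the following.

\begin{theorem}[Pimsner {\cite[Theorem~3.4]{pimsner}}]\label{pimsner}
Let $\pi\colon A\to\bB(K)$ be a unital representation, and let $T\in\bB(K)$
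satisfy $T^*\pi(a)T=\tau(a)1$ for all $a\in A$. Then $\pi$ extends to a
representation of $\cS_\tau$ sending $s_1$ to $T+T^*$.
\end{theorem}

\subsection{Ultrapowers}
Ultrafilters may live on arbitrary sets. The limit trace on a norm ultrapower of
$A$ is also denoted by $\tau$. An ultrapower of an ultrapower is again one:
$(A^{\cU})^{\cV}=A^{\cU\otimes\cV}$, compatibly with the traces and the diagonal
copies of $A$, and $\cU\otimes\cV$ is free if $\cV$ is.

\begin{theorem}[Popa \cite{popa}]\label{popa}
If $N$ is a $\mathrm{II}_1$ factor with separable predual and $\omega$ is a free
ultrafilter on $\N$, then the tracial ultrapower $N^\omega$ contains a Haar
unitary that is free from $N$.
\end{theorem}

\subsection{Three standard facts}\label{facts}
\begin{enumerate}[(a)]
\item Every finite subset of a $\mathrm{II}_1$ factor lies in a $\mathrm{II}_1$
subfactor with separable predual \cite[Chapter~16]{sinclair-smith}.
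\item A closed ideal $I$ of a C*-algebra $B$ has an approximate unit of positive
contractions $(u_\lambda)$ with $\|u_\lambda b-bu_\lambda\|\to0$ for all $b\in B$
\cite[Theorem~1]{arveson}.
\item If $D\subseteq E$ is a unital inclusion of C*-algebras, then every unital
representation of $D$ is a subrepresentation of the restriction to $D$ of a
unital representation of $E$ \cite[2.10.2]{dixmier}.
\end{enumerate}

\section{Part I}

\begin{lemma}\label{lem:model}
There exist an ultrapower $Q$ of $A$, self-adjoint elements $x_1,x_2\in Q$, and a
positive contraction $h\in Q$ with the following properties, where
$B=C^*(A,x_1,x_2)$.
\begin{enumerate}[(i)]
\item There is a trace-preserving $*$-homomorphism $q$ from $B$ onto $\cS$ that
fixes $A$ and sends $x_j$ to $s_j$.
\item The element $h$ commutes with $B$, annihilates $\ker q$, and has
$\tau(h)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
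Given finitely many polynomials $p$, place their coefficients in a subfactor
$N\subseteq M$ as in \ref{facts}(a). Let $s\in N$ be a standard semicircular
element and let $u\in N^\omega$ be given by Theorem~\ref{popa}. Then $N$, $usu^*$
and $u^2su^{-2}$ are free, so $\tau(p(usu^*,u^2su^{-2}))=\tau(p(s_1,s_2))$.
Passing to a coordinate and applying Kaplansky's density theorem, we find pairs
of self-adjoint elements of $A$, of norm at most $2$, for which these finitely
many equalities hold to any prescribed accuracy. Hence some ultrapower $A^{\cU}$
contains self-adjoint $x_1,x_2$ such that
$$
\tau(p(x_1,x_2))=\tau(p(s_1,s_2))\qquad\text{for every polynomial }p.
$$
Since $\tau$ is faithful on $\cS$, the image of $B$ in its GNS representation is
$\cS$. This gives (i).

Let $(u_\lambda)$ be an approximate unit of $\ker q$ as in \ref{facts}(b), and
note that $\tau(u_\lambda)=0$. Choose a cofinal ultrafilter $\cV$ on its index
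set. Then $Q=(A^{\cU})^{\cV}$ and $h=(1-u_\lambda)_\lambda\in Q$ satisfy (ii).
\end{proof}

Fix these data, together with a faithful unital representation
$Q\subseteq\bB(H)$. If $K\supseteq H$ is a larger Hilbert space, we write $P$ for
the projection onto $H$ and identify $\bB(H)$ with $P\bB(K)P$. Thus elements of
$Q$ act as zero on $K\ominus H$, and the unit of $Q$ is $P$.

\begin{lemma}\label{lem:space}
There exist a Hilbert space $K\supseteq H$, a unital representation
$\pi\colon\cT\to\bB(K)$, and a positive contraction $k$ and an isometry $V$ in
$\pi(\cT)'$, such that
\begin{equation}\label{relations}
\pi(a)P=a\quad(a\in A),\qquad kP=h,\qquad \pi(s_j)h=x_jh,\qquad PV=0.
\end{equation}
\end{lemma}

\begin{proof}
The subspaces $H_0=\ker h$ and $H_1=\overline{hH}$ reduce $B$ and $h$. On $H_1$
the action of $B$ factors through $q$ and commutes with $h$. We therefore have a
representation of $C([0,1],\cS)$ on $H_1$ in which $a\in A$, $s_j$ and the
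identity function $t$ act as $a$, $x_j$ and $h$. By \ref{facts}(c), extend it to
a representation of $C([0,1],\cT)$ on some $K_1\supseteq H_1$, and let $k$ act on
$K_1$ as $t$. Likewise, extend the representation of $A$ on $H_0$ to a
representation of $\cT$ on some $K_0\supseteq H_0$, and let $k=0$ there. The first
three relations hold on $K_0\oplus K_1$. Now let $K$ be the direct sum of
countably many copies of $K_0\oplus K_1$, with $\cT$ and $k$ acting diagonally
and $H$ lying in the first copy, and let $V$ be the unilateral shift of the
copies.
\end{proof}

We fix $K,\pi,k,V$ and write $L_j=\pi(\ell_j)$. Note that $k$ commutes with $P$,
because $kP=h$ is self-adjoint.

\section{Part II}

The next lemma is a standard form of comparison in an ultrapower. It is the only
place where strict comparison enters.

\begin{lemma}\label{lem:comparison}
If $e,b\in Q$ are positive contractions with $\tau(e)=0<\tau(b)$, then $e=v^*v$
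for some $v\in bQ$.
\end{lemma}

\begin{proof}
Represent $e$ and $b$ by families $(e_i)$ and $(b_i)$ of positive contractions in
$A$. Put $\eta=\tau(b)/2$ and $\epsilon_i=\tau(e_i)^{1/2}$, so that
$\epsilon_i\to0$ along the ultrafilter. For a set of indices belonging to the
ultrafilter,
$$
d_\tau\big((e_i-\epsilon_i)_+\big)\leq\epsilon_i<\tau(b_i)-\eta
\leq d_\tau\big((b_i-\eta)_+\big).
$$
For these indices, strict comparison gives $v_i\in(b_i-\eta)_+^{1/2}A$ with
$\|v_i^*v_i-e_i\|\leq2\epsilon_i$. (If $\epsilon_i=0$, then $e_i=0$ and we take
$v_i=0$.) Put $v_i=0$ for the other indices. Then $v=(v_i)$ is bounded and
$v^*v=e$. With $g(t)=1/\max(t,\eta)$ we have $b_ig(b_i)v_i=v_i$, and so
$v=bg(b)v\in bQ$.
\end{proof}

\begin{lemma}\label{lem:v}
For every $\delta>0$ there exists $v\in hQ$ such that $v^*v=P-h^2$ and
$\|L_2^*v\|\leq\delta$.
\end{lemma}

\begin{proof}
Being infinite-dimensional, $A$ contains arbitrarily many pairwise orthogonal
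nonzero positive contractions. Hence there is a nonzero positive contraction
$c\in A$ with $d_\tau(c)\leq\delta^2$. Since $h$ commutes with $c$ and
$\tau(h)=1$, the element $hc$ is positive, $\tau(hc)=\tau(c)>0$, and
$\tau(P-h^2)=0$. Lemma~\ref{lem:comparison} gives $v\in hcQ=chQ$ with
$v^*v=P-h^2$.

Let $R\in\bB(K)$ be the range projection of $\pi(c)$, so that $v=Rv$. By
\eqref{toeplitz}, $L_2^*\pi(c^{1/n})L_2=\tau(c^{1/n})1$, and taking strong limits
gives $L_2^*RL_2=d_\tau(c)1$. Therefore
$\|L_2^*v\|\leq\|L_2^*R\|=d_\tau(c)^{1/2}\leq\delta$.
\end{proof}

\section{Part III}

Let $J=\{z\in Q:\tau(z^*z)=0\}$. This is an ideal of $Q$ on which $\tau$
vanishes.

\begin{lemma}\label{lem:T}
For every $\delta>0$ there exist a self-adjoint $y\in x_1+J$ and $T\in\bB(K)$
such that
$$
T^*\pi(a)T=\tau(a)1\quad(a\in A),\qquad \|(T+T^*)P-y\|\leq2\delta.
$$
\end{lemma}

\begin{proof}
Take $v$ from Lemma~\ref{lem:v} and define
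$$
y=hx_1+x_2v+v^*x_2,\qquad
w=v+V(1-k^2)^{1/2}(1-P),\qquad
T=L_1k+L_2w.
$$
Since $P-h$ and $v$ belong to $J$, so does $y-x_1$. The two summands of $w$ have
orthogonal ranges, because $PV=0$. Hence $w^*w=(P-h^2)+(1-k^2)(1-P)=1-k^2$, and
\eqref{toeplitz} yields
$$
T^*\pi(a)T=\tau(a)(k^2+w^*w)=\tau(a)1.
$$

Next, $wP=v$. Also $w^*L_2^*P=v^*L_2^*P$, because $V^*L_2^*P=L_2^*V^*P=0$. As $k$
commutes with $L_1$, it follows from \eqref{relations} that
$$
(T+T^*)P=\pi(s_1)kP+L_2v+v^*L_2^*P=hx_1+L_2v+v^*L_2^*P.
$$
On the other hand, $v\in hQ$ gives $x_2v=\pi(s_2)v=L_2v+L_2^*v$. Taking adjoints,
$v^*x_2=v^*x_2P=v^*L_2^*P+v^*L_2P$. Thus
$$
y-(T+T^*)P=L_2^*v+v^*L_2P,
$$
which has norm at most $2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $y_n$ and $T_n$ be given by Lemma~\ref{lem:T} with $\delta=1/n$. Each $T_n$
is an isometry, so $\|y_n\|\leq4$. By Theorem~\ref{pimsner}, $\pi|_A$ extends to
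a representation $\theta_n$ of $\cS_\tau$ with $\theta_n(s_1)=T_n+T_n^*$.
Consider the polynomials $p$ in one variable for which
$$
\|\theta_n(p(s_1))P-p(y_n)\|\to0.
$$
These include the elements of $A$ and the variable itself. They form an algebra,
since the sequences involved are bounded and $p(y_n)=Pp(y_n)$. So every
polynomial has this property. Moreover $p(y_n)-p(x_1)\in J$. We conclude, using
Lemma~\ref{lem:model}(i), that
\begin{equation}\label{final}
\limsup_n\|p(y_n)\|\leq\|p(s_1)\|,\qquad \tau(p(y_n))=\tau(p(x_1))=\tau(p(s_1)).
\end{equation}
Let $\omega$ be a free ultrafilter on $\N$ and let $y=(y_n)$ in the norm
ultrapower $Q^\omega$. By \eqref{final}, the assignment $p(s_1)\mapsto p(y)$
extends to a trace-preserving $*$-homomorphism $\cS_\tau\to Q^\omega$ fixing $A$.
Since $Q^\omega$ is an ultrapower of $A$ along a free ultrafilter and $\cS_\tau$
is the reduced free product of $A$ with $C([-2,2])$, this shows that $(A,\tau)$
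is selfless.
\end{proof}

\begin{remark}
When $A$ is separable, any free ultrafilter on $\N$ witnesses selflessness.
Indeed, enumerate the polynomials $p_1,p_2,\ldots$ that are finite sums of
monomials with coefficients in a fixed countable dense subset of $A$. By
\eqref{final}, a suitable coordinate of a suitable $y_n$ is a self-adjoint
$z_m\in A$ with $\|z_m\|\leq4$ such that
$$
\|p_i(z_m)\|<\|p_i(s_1)\|+\tfrac1m,\qquad
|\tau(p_i(z_m))-\tau(p_i(s_1))|<\tfrac1m\qquad(i\leq m).
$$
The sequence $(z_m)$ can then be used in place of $y$.
\end{remark}

\end{document}
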